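\documentclass{llncs}

\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage{thm-restate}
\usepackage{url}

\let\phi=\varphi
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\VCSP}{\textsc{VCSP}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\IN}{\mathsf{in}}
\newcommand{\OUT}{\mathsf{out}}

\spnewtheorem{ourfact}{Fact}{\bfseries}{\itshape}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}

\begin{document}

\title{Backdoors to All Tractable Valued CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Ganian, Ramanujan and Szeider showed that the Valued CSP over a finite
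domain is fixed-parameter tractable in the size $k$ of a smallest
backdoor into a scattered class, provided that the underlying tractable
languages are conservative, efficiently recognizable and of bounded
arity. We remove all three conditions. For bounded arity we obtain the
running time $2^{\bigoh(k)}n^{\bigoh(1)}$, whose exponent cannot be made
sublinear in $k$ without a subexponential algorithm for 3-SAT. Both
results hold for backdoor treewidth as well. If a bound $k$ is supplied
with the input, then time $q^{\bigoh(k)}n^{\bigoh(1)}$ suffices for
arity $q$. In that case the base class may combine all tractable
languages at once, and $k$ may also bound the backdoor depth.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The Valued Constraint Satisfaction Problem (VCSP) asks for an assignment
that minimizes a sum of cost functions over variables with a finite
domain. It contains CSP and Max-CSP and is NP-hard. It becomes
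polynomial when the cost functions come from a tractable \emph{valued
constraint language}, and these languages have been
classified~\cite{KO,KKR,Bulatov,Zhuk}.

A \emph{backdoor}~\cite{WGS} is a set of variables each of whose
instantiations leaves an instance of a tractable base class. The base
class is \emph{scattered} if every connected component may use its own
tractable language, which may moreover change with the instantiation.
The main theorem of Ganian, Ramanujan and Szeider~\cite{GRSvalued}
states that VCSP is fixed-parameter tractable in the size $k$ of a
smallest backdoor into the scattered class of
$\Delta_1,\dots,\Delta_\ell$. It requires these languages to be globally
tractable, conservative (containing all unary cost functions),
efficiently recognizable and of bounded arity. The dependence on $k$ is
not made explicit, and that paper closes by asking about better running
times and about classes defined by fractional polymorphisms.

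In this paper we show that tractability of the languages is the only
hypothesis needed, and that in the setting of~\cite{GRSvalued} the
dependence on $k$ is single-exponential. Our algorithms solve the
instance without finding the backdoor.

First we consider the case where a bound $k$ is part of the input.
Theorem~\ref{thm:given} solves VCSP in time
$q^{\bigoh(k)}n^{\bigoh(1)}$, where $q$ bounds the arity. This is
$2^{\bigoh(k)}n^{\bigoh(1)}$ for bounded arity and
$k^{\bigoh(k)}n^{\bigoh(1)}$ in general. The base class may be built
from any number of tractable languages, even all of them. It is enough
that the backdoor works for one optimal assignment and has small
treewidth, so the theorem covers backdoor size, treewidth and depth
together. Section~\ref{sub:tight} gives matching conditional lower
bounds for this theorem.

Secondly, we show how to certify the answer when nothing is known about
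$k$. For any tractable $\Delta_1,\dots,\Delta_\ell$,
Theorem~\ref{thm:main} gives an algorithm that is correct on every
instance and is fixed-parameter in backdoor size, and even in backdoor
treewidth. Its running time is still $2^{\bigoh(k)}n^{\bigoh(1)}$ if the
languages have bounded arity, and it is doubly exponential in $k$
otherwise.

The proofs treat the highly connected regions of the instance one at a
time. Each such region lies mostly inside one tractable component. There
may be $n^{\Omega(k)}$ candidates for this component, but we show that a
list of $q^{\bigoh(k)}$ substitutes is enough. The regions can be
arranged in a tree with which all substitutes are compatible, and what
remains has treewidth $\bigoh(k)$. Without conservativeness, assigning
further variables can destroy tractability. We get around this by moving
an optimal assignment into a core of each language.

\subsection*{Related Work}

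Scattered classes were introduced for CSP in~\cite{GRSarch}, and the
proof in~\cite{GRSvalued} is a reduction to that work. Two more general
parameters have since been studied for CSP over one finite tractable
language. These are backdoor treewidth~\cite{GRStw} and, for
semi-conservative languages, backdoor depth~\cite{DOS}, which originates
in SAT~\cite{MSV}. To our knowledge no single-exponential algorithm was
known in any of these three settings, even for CSP{}. Backdoors that
depend on the assignment also appear in the backdoor DNFs of~\cite{OSS}.

Detecting backdoors of unbounded arity is W[2]-hard when relations are
given as lists of tuples~\cite{GMOSZ,CCH}. This does not conflict with
our results: like~\cite{GRSvalued}, we represent cost functions by full
tables.

Our graph-theoretic arguments build on tangles and their tree
structure~\cite{RS10}, on the Gomory--Hu construction~\cite{GH}, and on
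the branching method for important separators~\cite{Marx,CLL}. The
closest algorithmic work is by Jansen, de Kroon and W{\l}odarczyk, who
gave single-exponential algorithms for deletion to scattered graph
classes~\cite{JKW} and for approximating
$\mathcal H$-treewidth~\cite{JKWtw}. Our Lemma~\ref{lem:blocks} adapts
their idea of interleaving separator branching with branching on
obstructions. Their classes are hereditary and do not depend on an
assignment, whereas ours have neither property. Dynamic programming over
highly connected pieces is familiar from unbreakable
decompositions~\cite{lean}, for which Kumabe~\cite{Kumabe} recently
obtained single-exponential time in the case of edge cuts.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Valued Constraint Satisfaction}

We fix a domain $D$ of size $d\ge2$. A \emph{cost function} of arity $r$
is a map $D^r\to\mathbb Q_{\ge0}\cup\{\infty\}$, given by its table of
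$d^r$ values. An \emph{instance} $\cP$ has a set $V$ of variables and a
collection $E$ of \emph{constraints}. A constraint $c$ applies a cost
function to a tuple of variables, whose set of entries is $\var(c)$.
Repeated constraints count as distinct elements of $E$. To \emph{solve}
$\cP$ is to find an assignment $\alpha:V\to D$ that is \emph{optimal},
that is, of minimum total cost. We write $n$ for the size of $\cP$, so
all arities in $\cP$ are at most $\log_2n$. We assume that every
variable occurs in some constraint.

The restriction of $\alpha$ to $S$ is $\alpha[S]$. For a partial
assignment $\sigma$, the constraint $c|_\sigma$ is obtained by
substituting the values given by $\sigma$. In the \emph{primal graph}
$G$ on $V$, two variables are adjacent if they share a constraint. For
$C\subseteq V$, we let $N(C)$ be the set of neighbors of $C$ outside
$C$, and $E_C$ the set of constraints with a variable in $C$.

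\subsection{Valued Constraint Languages}

A \emph{language} $\Gamma$ is a set of cost functions. Nullary functions
are regarded as members of every language, and $c\in\Gamma$ means that
the cost function of $c$ is in $\Gamma$. The instances with all
constraints in $\Gamma$ form $\VCSP[\Gamma]$. We call $\Gamma$
\emph{tractable} if $\VCSP[\Gamma']$ is solvable in polynomial time for
every finite $\Gamma'\subseteq\Gamma$. This is implied by the global
tractability assumed in~\cite{GRSvalued}. If $\mathrm P=\mathrm{NP}$
then our two theorems are trivial, so we assume
$\mathrm P\ne\mathrm{NP}$.

A $p$-ary \emph{fractional polymorphism} of $\Gamma$ is a probability
distribution $\omega$ on operations $f:D^p\to D$ such that
\begin{equation}\label{eq:fpol}
\mathbb E_{f\sim\omega}\,\phi(f(a_1,\dots,a_p))\le
\tfrac1p\bigl(\phi(a_1)+\dots+\phi(a_p)\bigr)
\end{equation}
for all $\phi\in\Gamma$ and all tuples $a_1,\dots,a_p$ of finite cost,
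where $f$ acts coordinatewise. An operation is \emph{cyclic} if it is
invariant under cyclic shifts of its arguments. It is \emph{idempotent
on} $D'$ if $f(a,\dots,a)=a$ for all $a\in D'$. A language is a
\emph{core} if its unary fractional polymorphisms are supported on
bijections. We use the following two parts of the classification, which
hold over every fixed finite domain.

\begin{ourfact}[{\cite{KO}, see \cite[Section 2]{KKR}}]\label{fact:hard}
A finite tractable core has, for every prime $p$ larger than its domain,
a $p$-ary fractional polymorphism supported on idempotent cyclic
operations.
\end{ourfact}

\begin{ourfact}[\cite{KKR,Bulatov,Zhuk,ZhukInf}]\label{fact:easy}
For fixed $p\ge2$, an instance can be solved in polynomial time when we
are given a common $p$-ary fractional polymorphism of its cost functions
that is supported on idempotent cyclic operations.
\end{ourfact}

In more detail, Kolmogorov, Krokhin and Rol\'inek~\cite{KKR} prove that
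the basic LP relaxation of such an instance is exact once each variable
is restricted to the values it takes in assignments of finite cost.
These values are found by the CSP algorithm for relations preserved by a
cyclic operation, which is polynomial for unbounded arity as
well~\cite{ZhukInf}. Idempotence then allows us to fix the variables one
by one.

\subsection{Parameterized Complexity}

A problem is \emph{fixed-parameter tractable} if it can be solved in
time $f(k)n^{\bigoh(1)}$ for a computable $f$, which we abbreviate to
$\bigoh^*(f(k))$. Hidden constants may depend on $D$ and on the
languages fixed in a statement. We refer to~\cite{book} for tree
decompositions, and for the dynamic program that solves an instance in
time $\bigoh^*(d^{\bigoh(t)})$ from a decomposition of $G$ with bags of
size at most $t$.

We need three further tools. A \emph{separation} of a graph is a pair
$(V_1,V_2)$ of vertex sets that cover the graph, with no edge between
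$V_1\setminus V_2$ and $V_2\setminus V_1$. The first tool is the
classical treewidth approximation, stated with the obstruction on which
it stops.

\begin{ourfact}[{\cite{RS13}, see \cite[Section 7.6]{book}}]\label{fact:rs}
Given a graph and an integer $K$, in time $\bigoh^*(2^{\bigoh(K)})$ one
can find either a tree decomposition with bags of size $\bigoh(K)$, or a
set $W$ of $3K+1$ vertices such that every separation $(V_1,V_2)$ with
$|V_1\cap V_2|\le K$ has $|V_1\cap W|\le K$ or $|V_2\cap W|\le K$.
\end{ourfact}

\begin{ourfact}[\cite{NSS}]\label{fact:hash}
In time $\bigoh^*(2^{\bigoh(k)})$ one can list colorings $V\to[k]$ such
that every set of at most $k$ variables is colored injectively by one of
them.
\end{ourfact}

\begin{ourfact}[\cite{JKW}]\label{fact:jkw}
Fix a graph $M$. Given a graph and an integer $k$, consider the vertex
sets that are connected, have at most $k$ neighbors, and contain no
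induced copy of $M$. The inclusion-maximal such sets can be listed in
time $\bigoh^*(2^{\bigoh(k)})$.
\end{ourfact}

\section{Backdoors into Arbitrary Tractable Languages}
\label{sec:languages}

This section defines our parameters and then replaces the given
languages by better behaved ones. Let $\cF$ be a possibly infinite
family of tractable languages over $D$. Throughout, $q\ge2$ is an upper
bound either on the arity of the languages in $\cF$ or on the arity of
the constraints of $\cP$.

\begin{definition}\label{def:backdoor}
Let $\alpha:V\to D$. A set $X\subseteq V$ is an \emph{$\alpha$-backdoor}
if for every component $C$ of $G-X$ there is $\Delta\in\cF$ with
$c|_{\alpha[X]}\in\Delta$ for all $c\in E_C$. It is a \emph{backdoor} if
it is an $\alpha$-backdoor for every $\alpha$.

The \emph{torso} of $X$ arises from $G[X]$ by making $N(C)$ a clique for
each component $C$ of $G-X$. The \emph{width} of $X$ is the least $k$
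such that its torso has a tree decomposition with bags of size at most
$k$. The \emph{width} of $\alpha$ is the least width of an
$\alpha$-backdoor.
\end{definition}

For $\cF=\{\Delta_1,\dots,\Delta_\ell\}$, our backdoors are exactly the
backdoors of~\cite{GRSvalued} into the scattered class
$\VCSP[\Delta_1]\oplus\dots\oplus\VCSP[\Delta_\ell]$. The width of $X$
is at most $|X|$, and the least width of a backdoor is the backdoor
treewidth plus one.

The \emph{backdoor depth} of an instance is $0$ if the empty set is a
backdoor. Otherwise it is the maximum depth of a component if the
instance is disconnected, and
$1+\min_v\max_a\operatorname{depth}(\cP|_{v\mapsto a})$ if it is
connected. Suppose the depth is $k$, and follow this recursion with the
values of some $\alpha$. The selected variables form an
$\alpha$-backdoor. They are arranged in a forest with at most $k$ levels
in which every torso edge joins an ancestor to a descendant. Hence a
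bound of $k$ on backdoor size, width or depth implies that every
assignment has width at most $k$.

\begin{definition}\label{def:normal}
A \emph{normal system} is a list of languages
$\Gamma_1,\dots,\Gamma_L$ with nonempty sets $D_1,\dots,D_L\subseteq D$
such that, uniformly in $i$:
\begin{enumerate}
\item membership in $\Gamma_i$ can be tested in polynomial time;
\item if $c\in\Gamma_i$ and $\sigma$ takes values in $D_i$, then
$c|_\sigma\in\Gamma_i$;
\item every instance of $\VCSP[\Gamma_i]$ has an optimal assignment with
values in $D_i$, and one can be found in polynomial time.
\end{enumerate}
\end{definition}

Fix a prime $p>d$. For nonempty $D'\subseteq D$, let $O(D')$ be the set
of cyclic operations $D^p\to D'$ that are idempotent on $D'$. The next
lemma is a version of the usual passage to a core~\cite{KO,TZ}.

\begin{lemma}\label{lem:core}
Every finite tractable language $\Gamma$ has a fractional polymorphism
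supported on $O(D')$ for some $D'$.
\end{lemma}

\begin{proof}
Choose an inclusion-minimal $D'$ such that $\Gamma$ has a unary
fractional polymorphism $\mu$ supported on maps into $D'$. Draw
$g_1,g_2,\dots$ independently from $\mu$ and put
$h_t=g_t\circ\dots\circ g_1$. For $\phi\in\Gamma$ and a tuple $a$ of
finite cost, $\phi(h_t(a))$ is a nonnegative supermartingale. So for
every almost surely finite stopping time $T\ge1$, the distribution of
$h_T$ is again a unary fractional polymorphism.

Let $g$ be in the support of $\mu$. Stopping at the first $t\ge2$ with
$g_t=g$ gives maps into $g(D')$, so by minimality $g$ permutes $D'$.
This holds for every choice of $\mu$. The restrictions of the $h_t$ to
$D'$ thus form a random walk on a finite group. By stopping at its first
return to the identity, we may assume that all maps in the support of
$\mu$ fix $D'$ pointwise.

Let $\Gamma'$ be the restriction of $\Gamma$ to $D'$. It is a core,
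since composing any of its unary fractional polymorphisms with $\mu$
gives another choice of $\mu$. It is tractable, since by $\mu$ an
instance has the same optimum over $D'$ as over $D$. Let $\omega'$ be
given by Fact~\ref{fact:hard} for $\Gamma'$. For independent
$f\sim\omega'$ and $g\sim\mu$, the distribution of
$f(g(x_1),\dots,g(x_p))$ is as required.
\end{proof}

\begin{lemma}\label{lem:normal}
Given $\cP$, one can compute in polynomial time a normal system of
languages of arity at most $q$ such that, for all $\alpha$, every
$\alpha$-backdoor for $\cF$ is an $\alpha$-backdoor for the system.
\end{lemma}

\begin{proof}
Let $\Phi$ be the set of cost functions of arity at most $q$ that arise
from constraints of $\cP$ by partial assignments. A constraint of arity
$r$ contributes at most $(d+1)^r\le(d^r)^2$ of them, so $\Phi$ has
polynomial size. We will ensure that for each $\Delta\in\cF$ there is an
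$i$ with $\Delta\cap\Phi\subseteq\Gamma_i$, which implies the claim.

Fix $D'$. The distributions on $O(D')$ form a simplex of constant
dimension. For $\phi\in\Phi$, condition~\eqref{eq:fpol} amounts to
polynomially many linear inequalities, together with equations
$\omega(f)=0$ for the operations that would produce an infinite cost.
Take all these hyperplanes, over all $\phi\in\Phi$, and those defining
the simplex. List every point of the simplex that is the unique common
point of some of them. As the dimension is constant, this takes
polynomial time. Do so for every $D'$. For each listed point $\omega_i$,
let $D_i$ be the corresponding $D'$, and let $\Gamma_i$ consist of all
cost functions of arity at most $q$ that satisfy~\eqref{eq:fpol} for
$\omega_i$.

By Lemma~\ref{lem:core}, for some $D'$ the conditions coming from
$\Delta\cap\Phi$ define a nonempty polytope. Its vertices are listed, so
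$\Delta\cap\Phi\subseteq\Gamma_i$ for some $i$.

Property~1 of Definition~\ref{def:normal} is clear, and Property~2
follows from idempotence on $D_i$. Applying $\omega_i$ to $p$ copies of
an assignment shows that some optimal assignment has values in $D_i$.
Fact~\ref{fact:easy} over the domain $D_i$ finds one.
\end{proof}

From now on we work with such a system. A set $C\subseteq V$ is
\emph{$\alpha$-tractable} if there is an $i$ with
$c|_{\alpha[N(C)]}\in\Gamma_i$ for all $c\in E_C$. It is
\emph{$\alpha$-stable} if this $i$ can be chosen so that also
$\alpha(C)\subseteq D_i$. Both notions depend only on
$\alpha[C\cup N(C)]$. Properties~2 and~3 give the following.

\begin{observation}\label{obs:stable}
Every subset of an $\alpha$-stable set is $\alpha$-stable. An
$\alpha$-tractable set $C$ can be made stable by changing $\alpha$ only
on $C$, without increasing the cost.
\end{observation}

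\section{Exploiting Backdoors into Scattered Classes}
\label{sec:given}

The goal of this section is the following theorem.

\begin{restatable}{theorem}{giventheorem}\label{thm:given}
Let $\cF$ be any family of tractable languages over a finite domain.
Given an instance $\cP$ and $k\ge1$, one can compute in time
$\bigoh^*(q^{\bigoh(k)})$ an assignment that costs no more than any
assignment of width at most $k$. In particular, this solves $\cP$ if its
backdoor size, width or depth is at most $k$. The running time is
$\bigoh^*(2^{\bigoh(k)})$ for bounded arity and
$\bigoh^*(k^{\bigoh(k)})$ in general.
\end{restatable}

We first describe the highly connected regions of an instance, then list
tractable subinstances around each of them, and finally combine these
subinstances by dynamic programming.

\subsection{Hubs}

For $Y\subseteq E$, let $\ol Y=E\setminus Y$ and let $\var(Y)$ be the
set of variables occurring in $Y$. The \emph{boundary} of $Y$ is
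$\partial Y=\var(Y)\cap\var(\ol Y)$, its \emph{interior} is
$\inn(Y)=\var(Y)\setminus\partial Y$, and its \emph{order} is
$\lambda(Y)=|\partial Y|$. Note that $\partial E_C\subseteq N(C)$. The
function $\lambda$ is symmetric and submodular, so
\begin{align}
\lambda(Y\cap B)+\lambda(Y\cup B)&\le\lambda(Y)+\lambda(B),\label{eq:sub}\\
\lambda(Y\setminus B)+\lambda(B\setminus Y)&\le\lambda(Y)+\lambda(B).\label{eq:posi}
\end{align}
Fix an integer $b\ge1$ and put $K=2b$.

\begin{definition}
Let $W\subseteq V$ have size $3K+1$. A set $Y\subseteq E$ of order at
most $K$ is \emph{small} for $W$ if $|\var(Y)\cap W|\le K$, and
\emph{big} for $W$ if $\ol Y$ is small. We call $W$ a \emph{hub} if
every set of order at most $K$ is small or big. A set $C\subseteq V$
\emph{dominates} $W$ if $|C\cap W|>|W|/2$.
\end{definition}

Hubs are our way of representing tangles~\cite{RS10}. Three small sets
cannot cover $E$. Hence, among sets of order at most $K$, none is both
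small and big, subsets and pairwise unions of small sets are small, and
supersets and pairwise intersections of big sets are big. We use these
rules freely. They apply in particular to the union, intersection and
differences of two sets of order at most $b$.

\begin{lemma}\label{lem:dominate}
Let $W$ be a hub.
\begin{enumerate}
\item If $|S|\le b$, then some component of $G-S$ dominates $W$.
\item If $X$ has width $k\le b$, then some component $C$ of $G-X$
dominates $W$, and $|N(C)|\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Partition $E$ into the sets $E_C$ for the components $C$ of $G-S$, and
the single constraints with all variables in $S$. Every union of parts
has its boundary in $S$, and the single constraints are small. Since $E$
is not small, some $E_C$ is big. Then
$|C\cap W|\ge2K+1-b>|W|/2$.

For the second claim take a decomposition of the torso with bags of size
at most $k$. For each component $C$ of $G-X$, attach a leaf with bag
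$C\cup N(C)$ to a bag containing the clique $N(C)$. This gives a tree
decomposition of $G$. For each tree edge, delete from $G$ the
intersection of its two bags, and direct the edge towards the side
containing the dominating component. Some node has no outgoing edge. By
the first claim, applied to its bag, it is not an original node. So it
is the leaf of some $C$, and $C$ dominates $W$.
\end{proof}

Let $B$ be big for a hub $W$ and of order at most $b$. We call $B$
\emph{tight} for $W$ if no big subset has smaller order, and
\emph{closest} to $W$ if every big proper subset has larger order. For
$F\subseteq E$, consider the big sets of order at most $b$ that are
disjoint from $F$. If there are any, let $R_W(F)$ be one of minimum
order and, subject to that, of minimum size. Clearly it is closest.

A set of order at most $K$ is big exactly if it contains $E_{W'}$ for
some $W'\subseteq W$ of size $2K+1$. So $R_W(F)$ can be computed in time
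$\bigoh^*(2^{\bigoh(b)})$: for each $W'$, minimize the submodular
function $(|E|+1)\lambda(Y)+|Y|$ over
$E_{W'}\subseteq Y\subseteq\ol F$.

\begin{lemma}\label{lem:uncross}
Let $W$ be a hub and let $B$ be tight for $W$.
\begin{enumerate}
\item Every closest set $Z$ disjoint from $F$ is contained in $R_W(F)$.
For $c\in R_W(F)$, the set $R_W(F\cup\{c\})$ is undefined or has larger
order than $R_W(F)$.
\item If $Y$ is small for $W$ and $\lambda(Y)\le b$, then
$\lambda(Y\setminus B)\le\lambda(Y)$.
\item In every partition of $B$ into two parts, one part has order at
least $\lambda(B)$. Consequently, for every $Y\subseteq E$, one of
$Y\setminus B$ and $Y\cup B$ has order at most $\lambda(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $R=R_W(F)$. The set $Z\cup R$ is big and avoids $F$, so its
order is at least $\lambda(R)$. By~\eqref{eq:sub} the big set $Z\cap R$
has order at most $\lambda(Z)$, and therefore equals $Z$. Applied to
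$Z=R_W(F\cup\{c\})$, this gives a big proper subset of the closest
set~$R$.

(2) The set $B\setminus Y$ is big, so its order is at least
$\lambda(B)$. Now use~\eqref{eq:posi}.

(3) Two parts of smaller order would both be small, and together with
$\ol B$ they would cover $E$. For the consequence take the parts
$B\setminus Y$ and $B\cap Y$, and use~\eqref{eq:posi} or~\eqref{eq:sub}
respectively.
\end{proof}

A set \emph{distinguishes} two hubs if it has order at most $b$, is big
for one of them, and is small for the other. The next lemma is a
Gomory--Hu construction for hubs. Every node counts as its own
descendant.

\begin{lemma}\label{lem:tree}
Let $\cW$ be a nonempty set of pairwise distinguishable hubs. Then
$|\cW|\le2|E|$, and in time $\bigoh^*(2^{\bigoh(b)})$ one can compute a
rooted tree on $\cW$ and sets $A_W\subseteq E$ of order at most $b$ such
that:
\begin{enumerate}
\item the set of the root is $E$, and the sets of the children of $W$
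are disjoint subsets of $A_W$;
\item $A_W$ is big for exactly the descendants of $W$;
\item $A_W$ is tight for $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We maintain a tree in which each constraint and each hub is placed at
one node, and every node holds a hub. The invariant is that for each
edge $st$, the set of constraints on the side of $s$ has order at most
$b$, is big for all hubs on that side, and is tight for all hubs at $s$.
We begin with a single node.

Suppose that $s$ holds at least two hubs. Compute a set $Y$ of minimum
order that distinguishes some two hubs at $s$, by trying all pairs and
their subsets of size $2K+1$ as above. Let $B_1,\dots,B_m$ be the sets
of constraints in the branches at $s$. They are disjoint, and each is
tight for some hub. By Lemma~\ref{lem:uncross}(3) we can successively
add each $B_j$ to $Y$ or remove it from $Y$ without increasing the
order. Each $B_j$ is small for all hubs at $s$, so this does not change
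for which of them $Y$ is big.

Now split $s$ into two adjacent nodes. The first receives the
constraints and branches of $s$ contained in $Y$, and the hubs of $s$
for which $Y$ is big. The second receives the rest. The old edges keep
the invariant, and both sides of the new edge are big for their hubs. If
$Y'\subseteq Y$ had smaller order and were big for a hub at the first
node, it would distinguish that hub from the hubs at the second node,
contrary to the choice of $Y$. The same applies to $\ol Y$. So the
invariant is preserved.

When each node holds one hub, root the tree and let $A_W$ be the set of
constraints in the subtree of $W$. The three properties follow from the
invariant. The sets $A_W$ are distinct, nonempty and laminar, so there
are at most $2|E|$ of them.
\end{proof}

\subsection{Solving Instances Hub by Hub}

We say that $\alpha$ is \emph{covered} at a hub $W$ if $W$ is dominated
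by an $\alpha$-stable set $C$ with $|N(C)|\le b$. A \emph{block} for $W$
is a triple $(R,\sigma,i)$, where $R$ is closest to $W$, $\sigma$ is a
partial assignment with $\partial R\subseteq\dom\sigma$, and
$c|_\sigma\in\Gamma_i$ for all $c\in R$.

\begin{lemma}\label{lem:blocks}
Given a hub $W$ and a partial assignment $\beta$, one can list in time
$\bigoh^*(q^{\bigoh(b)})$ blocks $(R,\sigma,i)$ with
$\sigma\supseteq\beta$ such that every $\alpha\supseteq\beta$ covered at
$W$ extends the assignment $\sigma$ of some listed block.
\end{lemma}

\begin{proof}
For each $i\in[L]$ we run a search on pairs $(F,\sigma)$, starting from
$(\emptyset,\beta)$. A branch is abandoned if $R=R_W(F)$ is undefined or
$|\dom\sigma\setminus\dom\beta|>2b$. Otherwise we use the first case
that applies.
\begin{enumerate}
\item Some $v\in\partial R$ is unassigned. Choose $c\in R$ containing
$v$ and put $Q=\{v\}$.
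\item Some $c\in R$ has $c|_\sigma\notin\Gamma_i$. Let $Q$ consist of
$q+1$ unassigned variables of $c$, or of all of them if there are fewer.
\item Otherwise output the block $(R,\sigma,i)$ and end the branch.
\end{enumerate}
In the first two cases we branch. Either $c$ is added to $F$, or
$\sigma$ is extended by giving one variable of $Q$ some value. By
Lemma~\ref{lem:uncross}(1), the former happens at most $b+1$ times along
a branch. So the search tree has depth at most $3b+2$, and each node has
at most $1+d(q+1)$ children.

Let $\alpha\supseteq\beta$ be covered by a set $C$ that is stable with
index $i$. The set $E_C$ has order at most $b$ and is not small, so it
is big. Hence it contains the closest set $Z=R_W(\ol{E_C})$. Call
$(F,\sigma)$ \emph{faithful} if
\[
F\cap Z=\emptyset,\qquad \sigma\subseteq\alpha,\qquad
\dom\sigma\setminus\dom\beta\subseteq N(C)\cup\partial Z.
\]
The initial pair is faithful. A faithful pair is not abandoned, and it
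has $Z\subseteq R$ by Lemma~\ref{lem:uncross}(1). It remains to show
that in Cases~1 and~2 it has a faithful child.

If $c\notin Z$, we add $c$ to $F$. So let $c\in Z$. In Case~1 the
variable $v$ occurs both in $Z$ and in $\ol R\subseteq\ol Z$, so
$v\in\partial Z$. In Case~2 some variable of $\var(c)\cap N(C)$ is
unassigned, since otherwise stability and Property~2 would give
$c|_\sigma\in\Gamma_i$. Moreover $c$ has at most $q$ variables outside
$N(C)$, so $Q$ meets $N(C)$. In both cases we can assign a variable of
$Q\cap(N(C)\cup\partial Z)$ according to $\alpha$.
\end{proof}

\begin{lemma}\label{lem:dp}
In time $\bigoh^*(q^{\bigoh(b)})$ one can compute a set $\cW$ of at most
$2|E|$ hubs, and an assignment that costs no more than any assignment
covered at every hub of $\cW$.
\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:rs} to $G$. If it returns a decomposition, solve
$\cP$ exactly and put $\cW=\emptyset$. Otherwise it returns a hub,
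because $(\var(Y),\var(\ol Y))$ is a separation of $G$ for every $Y$. We
start with $\cW$ consisting of this hub. The procedure below either
finishes, or finds a hub distinguishable from all members of $\cW$. In
the latter case we add that hub to $\cW$ and start the procedure again.
By Lemma~\ref{lem:tree} this happens at most $2|E|$ times.

\smallskip\noindent\emph{The procedure.}
Compute the tree of Lemma~\ref{lem:tree} and process it from the leaves
upwards. For each node $W$, with $A=A_W$, and each
$\beta:\partial A\to D$, we store an extension $T_W(\beta)$ of $\beta$
to $\var(A)$. Its cost is measured on the constraints of $A$. We begin
with an arbitrary extension, and try to improve it with each block
$(R,\sigma,i)$ listed by Lemma~\ref{lem:blocks} for $W$ and $\beta$.

Put $U=A\setminus R$. Then
$\partial U\subseteq\partial A\cup\partial R\subseteq\dom\sigma$, so
$A\cap R$ and $U$ can be treated independently. We solve $A\cap R$
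optimally subject to $\sigma$, using the algorithm for $\Gamma_i$.

For $U$, let $B_1,\dots,B_m$ be the maximal sets among those $A_{W'}$
that are disjoint from $R$ and belong to proper descendants $W'$ of $W$.
They are disjoint subsets of $U$. Replace each $B_j=A_{W'}$ by one
constraint on $\partial B_j$, whose value at $\gamma$ is the cost of
$T_{W'}(\gamma)$. Then substitute $\sigma[\partial U]$. The resulting
instance has a primal graph $H$ with vertex set
$\inn(U)\setminus\bigcup_j\inn(B_j)$. Apply Fact~\ref{fact:rs} to $H$.
If it returns a decomposition, solve this instance, and fill in the
interiors of the $B_j$ from their tables. Together with the solution of
$A\cap R$ this gives an extension of $\beta$, which we store if it is
cheaper than the current one.

\smallskip\noindent\emph{Finding a new hub.}
Suppose that Fact~\ref{fact:rs} instead returns a set
$W^*\subseteq V(H)$. We claim that $W^*$ is a hub of $\cP$. If not, then
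for some $Y$ of order at most $K$, both $W_1=\var(Y)\cap W^*$ and
$W_2=\var(\ol Y)\cap W^*$ have more than $K$ elements. Add two
auxiliary constraints $e_1,e_2$ with variable sets $W_1,W_2$. In the
enlarged instance $Y\cup\{e_1\}$ has order at most $K$. Since $W^*$
avoids $\inn(B_j)$, the order of $B_j$ is unchanged, and the orders of
its subsets do not decrease. So the first statement of
Lemma~\ref{lem:uncross}(3) still holds for $B_j$, and hence so does its
consequence. We obtain a set $Y'$ of order at most $K$ that contains
$e_1$, avoids $e_2$, and splits no $B_j$. The variable sets of $Y'$ and
of its complement induce a separation of $H$ with at most $K$ common
vertices, whose sides contain $W_1$ and $W_2$. This contradicts
Fact~\ref{fact:rs}.

The sets $\ol A,R,B_1,\dots,B_m$ have order at most $b$. They are small
for $W^*$: the first two contain no variable of $W^*$, and
$\var(B_j)\cap W^*\subseteq\partial B_j$. We show that for each
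$W'\in\cW$ one of them is big. If neither $\ol A$ nor $R$ is big for
$W'$, then $W'$ is a proper descendant of $W$. By
Lemma~\ref{lem:uncross}(2) for $W'$, we have
$\lambda(R\setminus A_{W'})\le\lambda(R)$. The set $R\setminus A_{W'}$
is big for $W$, and $R$ is closest to $W$, so $R\cap A_{W'}=\emptyset$.
Thus $A_{W'}$ lies in some $B_j$, which is then big for $W'$. So $W^*$
is distinguishable from every member of $\cW$.

\smallskip\noindent\emph{Correctness.}
Consider the run that finishes, and let $\alpha$ be covered at every hub
of $\cW$. We show by induction that $T_W(\alpha[\partial A_W])$ costs no
more than $\alpha$ does on $A_W$. Some listed block has
$\sigma\subseteq\alpha$. For this block, our solution is at least as
good as $\alpha$ on $A\cap R$ by optimality. It is at least as good on
$U$ by optimality and the induction hypothesis for the $B_j$. The entry
of the root is therefore the required assignment.

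Each node has at most $d^b$ entries, and each block is processed in time
$\bigoh^*(2^{\bigoh(b)})$. The time bound follows from
Lemma~\ref{lem:blocks}.
\end{proof}

We can now prove the theorem of this section.

\giventheorem*

\begin{proof}
Compute the system of Lemma~\ref{lem:normal} and run Lemma~\ref{lem:dp}
with $b=k$. Let $\alpha$ have an $\alpha$-backdoor $X$ of width at most
$k$. Applying Observation~\ref{obs:stable} to each component of $G-X$
gives an assignment $\alpha'$ of no larger cost for which all these
components are stable. By Lemma~\ref{lem:dominate}(2), $\alpha'$ is
covered at every hub. So the output costs no more than $\alpha$. For the
last bound we may take $q\le\log_2n$, and
$(\log n)^{\bigoh(k)}\le k^{\bigoh(k)}n^{\bigoh(1)}$.
\end{proof}

\subsection{Tightness of the Running Time}
\label{sub:tight}

The set of all variables is always a backdoor. So a running time of
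$\bigoh^*(2^{o(k)})$, even for backdoor size and bounded arity, would
solve 3-SAT on $m$ variables in time $2^{o(m)}$. The dependence on the
arity in Theorem~\ref{thm:given} is accounted for by the following
reduction. Let $\Delta$ be the tractable language of Boolean
$\{0,\infty\}$-valued functions that vanish on at most one tuple.

\begin{proposition}\label{prop:lower}
A binary CSP with $m$ variables and domain $[s]$ can be transformed in
time $2^{\bigoh(s)}m^{\bigoh(1)}$ into an equisatisfiable Boolean CSP of
arity at most $2s+2$ in which every assignment has width at most $2m$
for $\{\Delta\}$.
\end{proposition}

\begin{proof}
Encode a variable $y$ by bits $x_0,\dots,x_s$, where $x_j=1$ if and only
if $j<y$. Replace each constraint by the relation consisting of the
encodings of its tuples. Let $\alpha$ be any Boolean assignment. From
the bits of each $y$ select $x_0$ if $\alpha(x_0)=0$, or else $x_s$ if
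$\alpha(x_s)=1$, or else two bits $x_{j-1},x_j$ with values $1,0$. At
most one encoding agrees with $\alpha$ on the selected bits. Hence these
at most $2m$ bits form an $\alpha$-backdoor.
\end{proof}

Taking $s=m$, a bound of $\bigoh^*(q^{o(k)})$ or $\bigoh^*(k^{o(k)})$ in
Theorem~\ref{thm:given} would solve $m\times m$ \textsc{Clique} in time
$m^{o(m)}$. This again gives a subexponential algorithm for
3-SAT~\cite{LMS}. Both bounds of the theorem are thus optimal if the
Exponential Time Hypothesis holds. We have stated the reductions
themselves because Kumabe~\cite{Kumabe} reports recent manuscripts that
claim to refute this hypothesis; we have not checked those claims.

\section{Certifying Optimality}
\label{sec:certify}

If $k$ is chosen too small, the algorithm of Theorem~\ref{thm:given} may
return a suboptimal assignment without noticing. In this section we
supply a stopping rule, which yields our main theorem.

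\begin{restatable}{theorem}{maintheorem}\label{thm:main}
Let $\Delta_1,\dots,\Delta_\ell$ be tractable languages over a finite
domain. There is an algorithm that takes only an instance as input and
solves it in time $\bigoh^*(2^{2^{\bigoh(k)}})$, where $k$ is the least
width of a backdoor into
$\VCSP[\Delta_1]\oplus\dots\oplus\VCSP[\Delta_\ell]$. If the languages
have bounded arity, the time is $\bigoh^*(2^{\bigoh(k)})$. The same
bounds hold when $k$ is the least size of such a backdoor.
\end{restatable}

Fix $k\ge1$, put $b=2k$, and take the system of Lemma~\ref{lem:normal}.
Call a hub $W$ \emph{safe} if for every assignment $\alpha$ it is
dominated by an $\alpha$-tractable set $C$ with $|N(C)|\le k$. The sets
for different hubs may overlap, so making one of them stable can spoil
another. An extremal choice shows that this costs only a factor of two.

\begin{lemma}\label{lem:safe}
Some optimal assignment is covered at every safe hub.
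\end{lemma}

\begin{proof}
Consider the pairs $(\alpha,X)$ in which $\alpha$ is optimal and every
component of $G-X$ is $\alpha$-stable. Such pairs exist, since we can
take $X=V$. Choose one with $|X|$ minimum.

Let $W$ be safe, and let $C$ be an $\alpha$-tractable set that dominates
$W$ and has $|N(C)|\le k$. Change $\alpha$ on $C$ to an optimal
$\alpha'$ for which $C$ is stable, and put
$X'=(X\setminus C)\cup N(C)$. A component $C'$ of $G-X'$ either lies in
$C$ or avoids $C\cup N(C)$. In the second case it lies in a component of
$G-X$, and $\alpha'$ agrees with $\alpha$ on $C'\cup N(C')$. In both
cases $C'$ is $\alpha'$-stable by Observation~\ref{obs:stable}. By
minimality $|X'|\ge|X|$, and so $|X\cap C|\le k$.

Thus $S=N(C)\cup(X\cap C)$ has size at most $b$. By
Lemma~\ref{lem:dominate}(1), some component $C_1$ of $G-S$ dominates
$W$. It meets $C$, because both sets contain more than half of $W$.
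Hence $C_1\subseteq C\setminus X$. So $C_1$ lies in a component of $G-X$
and is $\alpha$-stable, and $N(C_1)\subseteq S$.
\end{proof}

It remains to verify that a hub is safe. The search for a suitable set
$C$ is itself a constraint problem with a small $\alpha$-backdoor, so we
can reuse the algorithm of Section~\ref{sec:given}.

\begin{lemma}\label{lem:search}
Suppose we are given a hub $W$, a coloring $\chi:V\to[k]$, and for each
constraint $c$ a list of \emph{allowed} sets $T\subseteq\var(c)$, each
with $|\var(c)\setminus T|\le q$. In time $\bigoh^*(q^{\bigoh(k)})$ one
can decide whether there is a set $C$ dominating $W$ such that $\chi$ is
injective on $N(C)$, and $\var(c)\cap N(C)$ is allowed for every
$c\in E_C$.
\end{lemma}

\begin{proof}
Try every $W'\subseteq W$ with $|W'|>|W|/2$. Build an instance
$\cP^\circ$ on $V$ with domain $\{\IN,\OUT,*\}$. Unary constraints force
the value $\IN$ on $W'$. For each $c\in E$ there is a constraint on
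$\var(c)$, which has cost $0$ if no variable is $\IN$, or if no variable
is $\OUT$ and the set of starred variables is allowed. Otherwise it has
cost $\infty$. The tables have polynomial size. Call an assignment
\emph{colorful} if its starred variables have distinct colors. A
suitable set $C\supseteq W'$ exists if and only if there is a colorful
assignment of cost $0$. Indeed, given the assignment, let $C$ consist of
the variables with value $\IN$. Given $C$, let $\alpha^\circ$ be $\IN$
on $C$, $*$ on $N(C)$, and $\OUT$ elsewhere.

For $a\in\{\IN,\OUT\}$ let $D_a=\{a\}$, and let $\Gamma_a$ consist of
the cost functions that vanish on $(a,\dots,a)$. For $a=\IN$ we take
only those of arity at most $q$. This is a normal system. Every
component of $G-N(C)$ is $\alpha^\circ$-stable, so by
Lemma~\ref{lem:dominate}(1) the assignment $\alpha^\circ$ is covered at
every hub of $\cP^\circ$ by one of these components. The unbounded arity
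of $\Gamma_\OUT$ does no harm. Arity was used only for Case~2 of
Lemma~\ref{lem:blocks}, with a faithful pair and $c\in Z$. For an
$\OUT$-component this does not occur: $\sigma$ then gives no variable of
$c$ the value $\IN$, so $c|_\sigma\in\Gamma_\OUT$.

We run Lemma~\ref{lem:dp} on $\cP^\circ$ and keep track of colors. The
table of a node with set $A$ gets a further index $J\subseteq[k]$, and
may only hold assignments whose stars in $\inn(A)$ have distinct colors
from $J$. For a block $(R,\sigma,i)$, the set $\inn(A)$ is partitioned
into $\inn(A)\cap\var(R)$, the set $V(H)$, and the sets $\inn(B_j)$. In
the first part the only stars are those of $\sigma$, because the solver
for $\Gamma_a$ uses only the value $a$. For the other parts we add the
set of used colors to the states of the dynamic program on $H$. It
chooses one entry from the table of each $B_j$, and requires all
contributions to be disjoint. This costs a factor $2^{\bigoh(k)}$. The
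induction in Lemma~\ref{lem:dp} goes through with $J$ equal to the set
of colors of the stars of $\alpha^\circ$ in $\inn(A)$. So the root holds
a colorful assignment of cost $0$ whenever one exists.
\end{proof}

The language of a component may depend on the values of all its
neighbors. The next lemma, a variant of the standard passage from
certificates to decision trees, will let us limit this dependence. A
\emph{term} is a partial assignment, and its size is the size of its
domain.

\begin{lemma}\label{lem:terms}
There is a constant $m=m(d,\ell,q)$ with the following property. Let
$\mathcal T_1,\dots,\mathcal T_\ell$ be sets of terms of size at most
$q$, such that no assignment extends a term from every $\mathcal T_j$.
Then there is a set $S'$ of at most $m$ variables such that each
assignment of $S'$ contradicts all terms of some $\mathcal T_j$.
\end{lemma}

\begin{proof}
We use induction on the sum over $j$ of the largest size of a term in
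$\mathcal T_j$. If some $\mathcal T_j$ is empty, take $S'=\emptyset$.
Otherwise disregard the sets that contain the empty term. If each
remaining set had more than $\ell q$ terms with pairwise disjoint
domains, we could greedily pick one term from each, with pairwise
disjoint domains, contrary to the hypothesis. So in some remaining
$\mathcal T_j$ a maximal family of disjoint terms has at most $\ell q$
members. Its at most $\ell q^2$ variables meet every term of
$\mathcal T_j$.

For each assignment of these variables, delete the contradicted terms
from all the sets, and remove the assigned variables from the other
terms. The hypothesis is preserved and the sum decreases. Let $S'$
consist of these variables and of the sets obtained inductively. The
recursion has depth at most $\ell q$ and branches in at most
$d^{\ell q^2}$ ways.
\end{proof}

\begin{lemma}\label{lem:test}
There is a test that accepts only safe hubs, and that accepts every hub
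if $\cP$ has a backdoor of width at most $k$ into
$\VCSP[\Delta_1]\oplus\dots\oplus\VCSP[\Delta_\ell]$. It runs in time
$\bigoh^*(2^{2^{\bigoh(k)}})$, and in time $\bigoh^*(2^{\bigoh(k)})$ if
the languages have bounded arity.
\end{lemma}

\begin{proof}
Let $W$ be the hub. If the backdoor exists, then
Lemma~\ref{lem:dominate}(2) gives a connected set $C^*$ that dominates
$W$ and has $|N(C^*)|\le k$, such that each assignment of $N(C^*)$ puts
all of $E_{C^*}$ into some $\Delta_j$. By the proof of
Lemma~\ref{lem:normal}, we may replace $\Delta_1,\dots,\Delta_\ell$ here
by some $\Gamma_{i_1},\dots,\Gamma_{i_\ell}$.

\smallskip\noindent\emph{Arbitrary arity.}
Take $q\le\log_2n$. Try all $L^\ell$ choices of $i_1,\dots,i_\ell$, all
colorings $\chi$ from Fact~\ref{fact:hash}, and all $\ell^{d^k}$ maps
$h$ that send functions $t:[k]\to D$ to $\{i_1,\dots,i_\ell\}$. Allow
$T\subseteq\var(c)$ if $c|_{(t\circ\chi)[T]}\in\Gamma_{h(t)}$ for every
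$t$. Accept if Lemma~\ref{lem:search} succeeds for some choice.

If it succeeds with a set $C$, then $\chi$ is injective on $N(C)$. So
$|N(C)|\le k$, and every $\alpha$ agrees on $N(C)$ with some
$t\circ\chi$. Hence $W$ is safe. Conversely, if $C^*$ exists, it is a
solution when $\chi$ is injective on $N(C^*)$ and $h(t)$ names its
language under $t\circ\chi$.

\smallskip\noindent\emph{Bounded arity.}
Now $q$ is a constant, although the constraints of $\cP$ may have larger
arity. Call a partial assignment $\rho$ \emph{good} if there are an
index $i$ and a set $C$ dominating $W$, with $|N(C)|\le k$, such that
$c|_{\alpha[N(C)]}\in\Gamma_i$ for all $c\in E_C$ and all
$\alpha\supseteq\rho$. This can be decided in time
$\bigoh^*(2^{\bigoh(k)})$ by Fact~\ref{fact:hash} and
Lemma~\ref{lem:search}: for each $i$, allow $T$ if $c|_\tau\in\Gamma_i$
for all $\tau:T\to D$ consistent with $\rho$.

Next we list $\bigoh^*(2^{\bigoh(k)})$ sets $S$ of at most $k$
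variables. Form a graph that has $V$ as an independent set and, for each
constraint $c$, an edge $u_cu'_c$ whose ends are both adjacent to all of
$\var(c)$. Let $M$ consist of an edge together with $q+1$ pairwise
nonadjacent common neighbors. For every set listed by
Fact~\ref{fact:jkw}, let $S$ be the set of its neighbors in $V$. We
accept if some listed $S$ satisfies the following condition, with $m$
from Lemma~\ref{lem:terms}:
\begin{quote}
for every $\rho_0:S\to D$ there is a set $S'$ of at most $m$ variables
such that all extensions of $\rho_0$ to $S\cup S'$ are good.
\end{quote}
As $m$ is constant, exhaustive search takes time
$\bigoh^*(2^{\bigoh(k)})$. If we accept, then every assignment extends a
good one, so $W$ is safe.

Conversely, suppose that $C^*$ exists. The set
$C^*\cup\{u_c,u'_c:c\in E_{C^*}\}$ is connected and has neighborhood
$N(C^*)$. It contains no copy of $M$, because an edge with an end in $V$
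has only one common neighbor, and each $c$ has at most $q$ variables in
$C^*$. It is therefore contained in a listed set. That set contains no
induced $M$ either, so for the corresponding $S$ each $c\in E_{C^*}$ has
at most $q$ variables outside $S$.

Let $\mathcal T_j$ consist of the terms
$\tau:\var(c)\cap N(C^*)\to D$ with $c\in E_{C^*}$ and
$c|_\tau\notin\Gamma_{i_j}$. No assignment extends a term from every
$\mathcal T_j$. Given $\rho_0$, delete the terms that it contradicts and
remove $S$ from the others. The remaining terms have size at most $q$,
so Lemma~\ref{lem:terms} yields a set $S'$. Each extension of $\rho_0$
to $S\cup S'$ contradicts all terms of some $\mathcal T_j$, and so it is
good with $C^*$ and $i_j$. Hence we accept.
\end{proof}

All ingredients of the main theorem are now in place.

\maintheorem*

\begin{proof}
Compute the system of Lemma~\ref{lem:normal}. For $k=1,2,\dots$, run
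Lemma~\ref{lem:dp} with $b=2k$, and apply the test of
Lemma~\ref{lem:test} to each hub in $\cW$. As soon as all hubs are
accepted, return the computed assignment.

At that point all hubs in $\cW$ are safe. By Lemma~\ref{lem:safe} some
optimal assignment is covered at all of them, so the output is optimal
by Lemma~\ref{lem:dp}. By Lemma~\ref{lem:test} we stop no later than in
the first round in which $k$ is at least the least width of a backdoor.
The time bounds follow by summing over the rounds. The last statement
holds because the width of a backdoor is at most its size.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

We have shown that backdoors into a scattered class make VCSP
fixed-parameter tractable for every choice of tractable languages over a
finite domain, in single-exponential time when the arity is bounded.
This settles both closing questions of~\cite{GRSvalued} for the task of
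solving the instance. We make no claim about finding a smallest
backdoor. Our polynomial factors have a large degree, which depends on
the domain and, in Theorem~\ref{thm:main}, on the languages.

Some questions remain open. Proposition~\ref{prop:lower} uses backdoors
that depend on the assignment, and we do not know whether a dependence
on the arity is necessary for ordinary backdoor size. Our stopping rule
does not cover backdoor depth, and for unbounded arity it is slower than
the algorithm it certifies. Finally, our results for unbounded arity
rely on full cost tables. It would be interesting to know whether they
extend to constraints given as lists of feasible tuples.

\end{document}
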